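\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmax}{p_{\max}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\QCmax}{Q||C_{\max}}
\newcommand{\QCmin}{Q||C_{\min}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{Robust Scheduling on Uniform Machines Without Recolouring\\[1mm]
\large A Short Proof Using One Fixed Integer Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study makespan minimization ($\QCmax$) and machine covering ($\QCmin$) on uniform machines when jobs arrive and depart and a limited volume of jobs may be reassigned. Brinkop, Fischer and Jansen gave robust approximation schemes for both problems with an additional load error of $O(\eps\pmax)$.

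We give a short proof of their theorem whose only external ingredient is the Steinitz lemma. It also removes a factor $\log\log(1/\eps)$ from the exponent of both the run time and the migration factor.

The proof uses an integer program in which the machines appear only in the objective and the optimal value does not appear at all. An arrival or departure changes one entry of the right-hand side by one, and nothing else.
\end{abstract}

\section{Introduction}

We are given $m$ machines with speeds $s_1\ge\dots\ge s_m>0$ and a set of $n$ jobs with processing times $p_J>0$. A schedule places every job on one machine. The \emph{load} $\ell_i$ of machine $i$ is the total processing time placed on it. In $\QCmax$ we minimize $\max_i\ell_i/s_i$, and in $\QCmin$ we maximize $\min_i\ell_i/s_i$. In the \emph{dynamic} versions, each step inserts or deletes one job, and the algorithm then updates its schedule. Run times are per step. We write $\OPT$ for the current optimum and $|I|\ge n+m$ for the current encoding length. As in \cite{BFJ}, the largest processing time $\pmax$ that ever occurs is known in advance.

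Suppose that a step inserts or deletes a job with processing time $p$, and that jobs of total processing time $\xi$ change their machine. An algorithm has \emph{amortized migration factor} $\beta$ if every step satisfies
\[
  \xi\le\beta\,(p-\Delta\Phi)
\]
for a potential $\Phi\ge0$ that is initially $0$.\footnote{This is the usual sign, which gives $\sum\xi\le\beta\sum p$. The definition in \cite{BFJ} is printed with $+\Delta\Phi$. To obtain that form, with the same bound on $|\Delta\Phi|$, replace $\Phi$ by the sum of all values $|\Delta\Phi|$ so far.} Its \emph{reassignment potential} is bounded by $\beta'$ if always $|\Delta\Phi|\le\beta'$. If $\Phi=0$ throughout, $\beta$ is a \emph{migration factor}. A \emph{robust EPTAS with additional load error $E$} has run time $f(\eps)\,|I|^{O(1)}$, has a factor $\beta$ that depends only on $\eps$, and guarantees for all machines $i$ that
\[
 \ell_i\le(1+O(\eps))\,s_i\OPT+E\quad(\QCmax),\qquad
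 \ell_i\ge(1-O(\eps))\,s_i\OPT-E\quad(\QCmin).
\]

\medskip\noindent\emph{Related work.}
Robust approximation schemes go back to Sanders, Sivadasan and Skutella \cite{SSS}, who handled arrivals on identical machines through the sensitivity of an integer linear program (ILP). Skutella and Verschae \cite{SV} added departures and machine covering by maintaining lexicographically minimal solutions. They also showed that covering needs amortization. For makespan minimization on uniform machines, Maack \cite{Maack} obtained the ratio $8/3+\eps$ with amortized migration factor $O(1/\eps)$.

The closest work is that of Brinkop, Fischer and Jansen \cite{BFJ}, whose main theorem we reprove; we know of no other proof of it. They colour each machine red or blue, according to whether its capacity under the current optimum is small or large. Red machines are described by configurations and blue machines by one knapsack constraint. Both the colouring and the knapsack capacity depend on the optimum, so a single job can change the natural right-hand side by an unbounded amount. Most of their proof consists of procedures and invariants that spread these changes over many steps, separately for insertions and deletions and for the two objectives. The final bounds then rely on $N$-fold sensitivity, coefficient reduction and an ILP solver based on discrepancy.

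Recently, Jansen \cite{Jansen} gave an offline EPTAS for $\QCmax$ with run time $2^{O(\eps^{-1}\log\eps^{-1})}+O(n)$. Building on Berndt, Deppert, Jansen and Rohwedder \cite{BDJR}, he replaces configurations by binary merges of jobs. His ILP is set up for a guessed makespan, and its number of rows grows with $n$.

\subsection{Our contributions}

We prove the following two theorems.

\begin{theorem}\label{thm:main}
Dynamic $\QCmax$ and dynamic $\QCmin$ have robust EPTASs with additional load error $O(\eps\pmax)$, run time $2^{O(\eps^{-1}\log\eps^{-1})}+O(|I|)$ and amortized migration factor $2^{O(\eps^{-1}\log\eps^{-1})}$. The potential satisfies $0\le\Phi\le\eps\pmax/2$ at all times.
\end{theorem}

\begin{theorem}\label{thm:large}
If all processing times are at least $\eps^3\pmax$, the same bounds hold without additional load error and without amortization.
\end{theorem}

They imply Theorems 1 and 2 of \cite{BFJ}. There the exponent is $O(\eps^{-1}\log\eps^{-1}\log\log\eps^{-1})$, the reassignment potential is $3\eps\pmax$, and the second theorem assumes processing times of at least $\eps\pmax$. The parameterized schemes that serve as an intermediate step in \cite{BFJ} are not needed, and we do not reprove them. Our intermediate step is the following lemma. Its offset $a$ will absorb the error caused by small jobs.

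\begin{lemma}[Large jobs]\label{lem:core}
Fix $a\ge0$, and let all processing times be at least $\eps^3\pmax$. For each objective there is an algorithm with run time $2^{O(\eps^{-1}\log\eps^{-1})}+O(|I|)$ that moves at most $M=2^{O(\eps^{-1}\log\eps^{-1})}$ jobs per step. For some $\rho=1+O(\eps)$ and every $T\ge0$, its loads satisfy the following.
\begin{enumerate}
\item[(i)] $\QCmax$: if some schedule has load at most $s_iT+a$ on every machine $i$, then $\ell_i\le\rho\,(s_iT+a)$ for all $i$.
\item[(ii)] $\QCmin$: if some schedule has load at least $s_iT-a$ on every machine $i$, then $\ell_i\ge(s_iT-a)/\rho$ for all $i$.
\end{enumerate}
\end{lemma}

The idea is to give every machine at most one \emph{head}, a group of jobs of bounded size, and any number of \emph{blocks}, which are interchangeable groups of a standard size. We can place these without knowing the optimum. The $i$-th largest head goes to the $i$-th fastest machine, and the blocks go to the machines in a fixed greedy order. The quality of the schedule is then determined by a few counters: the number of blocks, and the number of heads above each size. Each counter acts monotonically on the objective, and this is enough for a sensitivity bound.

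This formulation is the new part of the proof. The tools around it have earlier sources. Merging jobs (Lemma~\ref{lem:merge}) and reading a schedule off a matching of inputs and outputs are due to Jansen \cite{Jansen}, following \cite{BDJR}. Lexicographic minimality is taken from \cite{SV}, and our exchange argument is a bottleneck version of the standard one for Graver bases \cite{Onn}. We use the Steinitz lemma as Eisenbrand and Weismantel \cite{EW} do. The order of the blocks is the classical rule for identical jobs on uniform machines \cite{DLLV}. From \cite{BFJ} we keep the rounding relative to $\pmax$, the observation that only volume matters on machines of large capacity, and a lazily updated number of placeholders for small jobs. Spreading jobs of similar size evenly over bins is a familiar device; see, e.g., \cite{AYY}.

\medskip\noindent\emph{Organization of this paper.}
Section~\ref{sec:prelim} fixes notation and proves the sensitivity bound. Section~\ref{sec:core} proves Lemma~\ref{lem:core} and Theorem~\ref{thm:large}. Section~\ref{sec:small} adds the small jobs and proves Theorem~\ref{thm:main}. Two short appendices contain the proofs of the tools adapted from the literature.

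\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$ and measure time in arithmetic operations. After decreasing $\eps$ by at most a constant factor, we may assume that $1/\eps\ge64$ is a power of two. We scale the processing times so that $\pmax=\eps^{-3}$. A job is \emph{large} if its processing time is at least $1$, and \emph{small} otherwise. Put
\[
 U=\pmax/\eps,\qquad V=U/\eps,\qquad \lambda=1/(1-18\eps).
\]
We will use that $\lambda^{-1}-\eps\ge\lambda^{-2}$ and $(\lambda+\eps)(1+\eps)\le\lambda^2$. Sizes are rounded to the grid
\[
 G=\{2^e(1+k\eps) : e,k\in\Z,\ 0\le k<1/\eps\}.
\]
Rounding $u>0$ up or down to $G$ changes it by at most $\eps u$. Let $F=G\cap[1,V]$, with elements $1=f_1<\dots<f_d=V$, and put $f_0=0$. Then $d=O(\eps^{-1}\log\eps^{-1})$. As in \cite{BFJ}, an initial job set is built up by insertions into the empty instance.

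\subsection{Sensitivity: General Concepts}\label{sec:sens}

The Steinitz lemma, in the form of Grinberg and Sevast'yanov \cite{GS}, states the following. \emph{For any norm on $\mathbb R^r$, finitely many vectors of norm at most $1$ with sum $0$ can be ordered so that all partial sums have norm at most $r$.}

\begin{lemma}[cf.\ \cite{EW}]\label{lem:tube}
For every $b\in\Z^r$ there is an explicit set $Q(b)$ of at most $(\|b\|_1+1)2^{11r}$ points with the following property. Any finite family of integer vectors of $1$-norm at most $4$ with sum $b$ can be ordered so that all partial sums, including $0$, lie in $Q(b)$.
\end{lemma}

\begin{proof}
Subtract from every vector the mean of the family and apply the Steinitz lemma. In the resulting order, all partial sums of the original vectors are within distance $8r$ of the segment from $0$ to $b$. Rounding the points of this segment coordinatewise towards zero moves each by at most $r$ and gives at most $\|b\|_1+1$ different points. Let $Q(b)$ consist of the integer points within distance $9r$ of these. Each such ball has at most $2^r\binom{10r}{r}\le2^{11r}$ integer points.
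\end{proof}

Let $A$ be an integer matrix with $r$ rows whose columns have $1$-norm at most $3$. A \emph{solution for $b$} is a non-negative integer vector $x$ with $Ax=b$. We only consider right-hand sides with a finite, non-empty set of solutions. Every variable $v$ has a cost function $\varphi_v\colon\N_0\to\mathbb R\cup\{\pm\infty\}$. The variable is declared either \emph{rising}, with $\varphi_v$ non-decreasing, or \emph{falling}, with $\varphi_v$ non-increasing. The \emph{cost} of $x$ is $\max_v\varphi_v(x_v)$.

To break ties, define the \emph{key} $\kappa_v(t)=(\varphi_v(t),v,t)$ for rising $v$ and $\kappa_v(t)=(\varphi_v(t),v,-t)$ for falling $v$. Keys are compared lexicographically. Thus each $\kappa_v$ is strictly monotone, and different pairs $(v,t)$ have different keys. Write $x\prec x'$ if the keys $\kappa_v(x_v)$, sorted decreasingly, form a lexicographically smaller list than those of $x'$. Equivalently, the largest key that belongs to only one of the two vectors belongs to $x'$. The unique $\prec$-minimal solution is called \emph{canonical}. It has minimum cost.

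\begin{lemma}[Sensitivity]\label{lem:sens}
Let $x$ and $x'$ be the canonical solutions for $b$ and $b'$, where $\|b-b'\|_1=1$. Then $\|x-x'\|_1<L:=2^{11r+1}$.
\end{lemma}

\begin{proof}
Write $b'-b=A(x'-x)$ as a sum of $\|x'-x\|_1$ signed columns of $A$, and order them by Lemma~\ref{lem:tube}. If there are at least $L$ of them, two partial sums coincide. The columns in between give an integer vector $\delta\ne0$ with $A\delta=0$ such that each $\delta_v$ lies between $0$ and $x'_v-x_v$. Both $x+\delta$ and $x'-\delta$ lie coordinatewise between $x$ and $x'$, so they are solutions for $b$ and $b'$, respectively.

Let $\kappa$ be the largest of the keys $\kappa_v(x_v)$ and $\kappa_v(x'_v)$ over all $v$ with $\delta_v\ne0$. By symmetry, assume that it belongs to $x$. For every such $v$, monotonicity gives $\kappa_v(x_v+\delta_v)\le\kappa$. Equality is impossible, because $\kappa_v(x_v+\delta_v)$ is not a key of $x$. Hence $x+\delta\prec x$, a contradiction.
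\end{proof}

Lemma~\ref{lem:tube} also lets us find $x'$ by graph searches. The proof is in Appendix~\ref{app:solve}.

\begin{lemma}[Updating the solution]\label{lem:solve}
In Lemma~\ref{lem:sens}, suppose that there are $O(r^2)$ variables, that at most $r$ of them are rising, and that each $\varphi_v$ can be evaluated in constant time. Then $x'$ can be computed from $x$ in time $2^{O(r)}$.
\end{lemma}

\section{Construction of the robust algorithm for large jobs}\label{sec:core}

In this section all jobs are large, and we prove Lemma~\ref{lem:core}. The algorithm is the same for both objectives up to the choices in the following table, which we explain as they are needed.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 & \QCmax & \QCmin\\ \hline
\text{rounding } R(u) & \min\{f\in F: f\ge u\} & \max\{f\in F: f\le u\}\\
\text{sizes } u \text{ allowed for a block} & u\le U & u\ge U\\
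\text{time } \tau_i(\ell) \text{ for } i\in[m] & \max\{0,\ \ell/\lambda^2-a\}/s_i & (\lambda^2\ell+a)/s_i\\
\text{cost of } y_k=t & \tau_t(f_k) & -\tau_{t+1}(f_{k-1})\\
\text{cost of } z_*=t & \theta_t & -\theta_{t+1}
\end{array}
\]

\subsection{Items, heads and blocks}

An \emph{item} is a set of jobs together with a \emph{size} in $F$. A single job $J$ is an item of size $R(p_J)$. Two disjoint items of sizes $u$ and $u'$ may be \emph{merged} into an item of size $R(u+u')$, provided that this value is defined and exceeds both $u$ and $u'$. By induction, the total processing time of an item is at most its size for $\QCmax$, and at least its size for $\QCmin$. Merging in a suitable order loses little; see Appendix~\ref{app:merge} for the proof.

\begin{lemma}[{Merging, cf.\ \cite[Lemma 3.3]{Jansen}}]\label{lem:merge}
Let $X$ be a non-empty set of jobs with total processing time $\ell$. For $\QCmax$, if $\lambda\ell\le V$, then $X$ can be merged into one item of size at most $\lambda\ell$. For $\QCmin$, some subset of $X$ can be merged into one item of size at least $\min\{V,\ell/\lambda\}$.
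\end{lemma}

We partition the jobs into items and declare each item to be a \emph{head} or a \emph{block}. A head may have any size, while the size of a block is restricted as in the table.

Their placement is governed by $\tau_i(\ell)$, the completion time of load $\ell$ on machine $i$, adjusted for the error we allow. We set $\tau_0(\ell)=0$, and $\tau_i(\ell)=\infty$ for $i>m$. Then $\tau_i(\ell)$ is non-decreasing in both $i$ and $\ell$. A \emph{slot} of machine $i$ is a pair $(i,q)$ with $q\in\N_0$, and its \emph{time} is $\tau_i(V+qU)$. List the slots of all $m$ machines once and for all by non-decreasing time. Let $\theta_t$ be the time of the $t$-th slot, and $\theta_0=0$. The placement rule is as follows.
\begin{itemize}
\item The $t$-th largest head goes to machine $t$, or to machine $1$ if $t>m$.
\item The $t$-th block goes to the machine of the $t$-th slot.
\end{itemize}

\subsection{The integer program}

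We use the \emph{labels} $f_1<\dots<f_d<*$, where $*$ stands for a block. There is a \emph{gate} with inputs $u,u'$ and output $R(u+u')$ for each permitted merge, and a gate with input $u$ and output $*$ for each size $u$ allowed for a block. For a gate $g$, let $\alpha_g\in\Z^{d+1}$ be the number of its inputs minus the number of its outputs, label by label. Let $\nu\in\N_0^{d+1}$ count the jobs by their label $R(p_J)$. Consider the system
\begin{align}
 \sum_g w_g\alpha_g+z&=\nu, \label{eq:flow}\\
 y_k-y_{k+1}&=z_k\qquad(k\in[d]), \label{eq:suffix}
\end{align}
in non-negative integer variables $w$, $z=(z_1,\dots,z_d,z_*)$ and $y_1,\dots,y_d$, where $y_{d+1}:=0$. Here $w_g$ counts the uses of gate $g$, $z_*$ the blocks, $z_k$ the heads of size $f_k$, and $y_k$ the heads of size at least $f_k$. Every way of forming heads and blocks gives a solution; for example, each job may be a head by itself. The $t$-th largest head has size
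\[
 h_t=\max\{f_k: y_k\ge t\},\qquad\text{with } h_t=0 \text{ for } t>y_1 .
\]
Thus $t\le y_k$ holds if and only if $f_k\le h_t$.

The system has $r=2d+1$ rows and $O(d^2)$ columns, each of $1$-norm at most $3$. Adding up the rows of \eqref{eq:flow} shows that the number of merges plus $\|z\|_1$ equals $n$. Hence no variable exceeds $n$, and the set of solutions is finite.

The $d+1$ variables $y_1,\dots,y_d,z_*$ get the costs in the table. They are rising for $\QCmax$ and falling for $\QCmin$. All other variables are falling, with constant cost $-\infty$. \emph{The algorithm maintains the canonical solution of this system.} Neither the matrix nor the costs ever change, and a step changes $\nu$ by a unit vector. So Lemma~\ref{lem:sens} applies to every insertion and every deletion.

\subsection{Maintaining the schedule}

Given a solution $x=(w,z,y)$, create the following nodes:
\begin{itemize}
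\item one node for each job $J$, with an output labelled $R(p_J)$;
\item $w_g$ copies of each gate $g$;
\item head sinks $1,\dots,y_1$, where sink $t$ has an input labelled $h_t$;
\item block sinks $1,\dots,z_*$, each with an input labelled $*$.
\end{itemize}
By \eqref{eq:flow} and \eqref{eq:suffix}, each label occurs on equally many outputs and inputs. Join them in pairs by \emph{wires}, arbitrarily. Labels increase strictly across each gate. So the result is a forest rooted at the sinks, its leaves are the jobs, and each path has at most $d$ gates. In particular, at most $2^d$ jobs lie below any wire. The jobs below head sink $t$ form a head of size $h_t$, and those below block sink $t$ form a block. The placement rule turns the forest into a schedule. The machine of a sink depends only on its kind and its number.

\begin{lemma}[Migration and run time]\label{lem:update}
Each step can be carried out in time $2^{O(d)}+O(|I|)$, moving at most $M:=3L\cdot2^d=2^{O(d)}$ jobs.
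\end{lemma}

\begin{proof}
Let $x$ and $x'$ be the old and the new canonical solution. Delete the departing job, if there is one, the surplus copies of gates, the surplus block sinks, and every head sink $t$ with $h_t\ne h'_t$. If $h_t\ne h'_t$, then for some $k$ exactly one of $y_k,y'_k$ is at least $t$. This happens for at most $\|y-y'\|_1$ values of $t$. So we delete at most $\|x-x'\|_1+1\le L$ nodes and cut at most $3L$ wires.

Now add the nodes that are missing for $x'$. For each label there are equally many free outputs and free inputs, and we wire them arbitrarily. A job that was not below a cut wire reaches the same sink as before and stays on its machine. Hence at most $3L\cdot 2^d$ jobs move.

The forest has $O(n)$ nodes, so updating it and reading off the schedule takes time $O(n+d^2)$. For the computation of $x'$, let $n$ be the larger of the two job counts. No variable exceeds $n$, so we may evaluate $\varphi_v(\min\{t,n\})$ in place of $\varphi_v(t)$. This takes constant time given sorted lists of the $n+1$ fastest machines and of the first $n+1$ slots. Each list needs at most one new entry per step, which a scan of the machines finds in time $O(m)$. Lemma~\ref{lem:solve} then yields $x'$ in time $2^{O(d)}$.
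\end{proof}

\subsection{The guarantee for $\QCmax$}

\begin{proof}[Proof of Lemma~\ref{lem:core}\,(i)]
Put $c_i=\lambda^2(s_iT+a)$. Then $c_1\ge\dots\ge c_m$, and $\tau_i(\ell)\le T$ holds if and only if $\ell\le c_i$. The variable $y_k$ has cost at most $T$ if and only if $\tau_i(f_k)\le T$ for all $i\le y_k$, that is, for all $i$ with $f_k\le h_i$. So a solution has cost at most $T$ if and only if
\begin{enumerate}
\item[(a)] there are at most $m$ heads, and $h_i\le c_i$ for all $i\in[m]$; and
\item[(b)] $z_*$ is at most the number of slots $(i,q)$ with $V+qU\le c_i$.
\end{enumerate}

\emph{Such a solution exists.} Take a schedule with loads $\ell_i^*\le c_i/\lambda^2$. Split the jobs of each non-empty machine $i$ into groups by Next Fit, with limit $V/\lambda$ for the first group and $U/\lambda$ for all later groups. By Lemma~\ref{lem:merge}, the first group can be merged into a head of size at most $\lambda\ell^*_i\le c_i$, and each later group into a block. The $i$ largest heads come from $i$ different machines, one of which has index at least $i$. This gives (a). Every group of a machine but the last is within $\pmax=\eps U$ of its limit. So if machine $i$ yields $q\ge1$ blocks, then
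\[
 c_i\ge\lambda^2\ell_i^*\ge\lambda^2(\lambda^{-1}-\eps)\bigl(V+(q-1)U\bigr)\ge V+(q-1)U .
\]
Thus the $q$ slots $(i,0),\dots,(i,q-1)$ are counted in (b), and (b) holds.

\emph{The maintained schedule is good.} The canonical solution has minimum cost, so it satisfies (a) and (b) as well. A machine $i$ without blocks has load at most $h_i\le c_i$. A machine $i$ with $q\ge1$ blocks has $q$ slots of time at most $T$, so $V+(q-1)U\le c_i$. Its load is at most $V+qU\le(1+\eps)c_i$. The claim follows with $\rho=\lambda^3$.
\end{proof}

\subsection{Extension to $\QCmin$}

\begin{proof}[Proof of Lemma~\ref{lem:core}\,(ii)]
Now put $c_i=(s_iT-a)/\lambda^2$. Again $c_1\ge\dots\ge c_m$, and $\tau_i(\ell)\ge T$ holds if and only if $\ell\ge c_i$. The variable $y_k$ has cost at most $-T$ if and only if $f_{k-1}\ge c_i$ for all machines $i>y_k$, that is, for all machines with $f_k>h_i$. So a solution has cost at most $-T$ if and only if
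\begin{enumerate}
\item[(a)] $h_i\ge\min\{V,c_i\}$ for all $i\in[m]$; and
\item[(b)] $z_*$ is at least the number of slots $(i,q)$ with $V+qU<c_i$.
\end{enumerate}

\emph{Such a solution exists.} Take a schedule with loads $\ell^*_i\ge\lambda^2c_i$. Conditions (a) and (b) ask nothing of machines with $c_i\le0$, so consider a machine with $c_i>0$. If $\ell_i^*<\lambda V$, Lemma~\ref{lem:merge} gives a head of size at least $\ell_i^*/\lambda\ge c_i$. In this case $c_i<V$, so no slot of $i$ is counted in (b).

Otherwise, go through the jobs of $i$. Close the first group as soon as it reaches $\lambda V$, and each later group as soon as it reaches $\lambda U$. By Lemma~\ref{lem:merge}, the closed groups give a head of size $V$ and some number $q\ge0$ of blocks. Each of them overshoots by at most $\eps U$, and less than $\lambda U$ is left over. Hence
\[
 \lambda^2c_i\le\ell_i^*\le(\lambda+\eps)\bigl(V+(q+1)U\bigr)\le(\lambda+\eps)(1+\eps)(V+qU)\le\lambda^2(V+qU).
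\]
So at most $q$ slots of $i$ are counted in (b), and (b) holds. Make every unused job a head by itself. Whenever $c_i>0$, the machines $1,\dots,i$ supply $i$ heads of size at least $\min\{V,c_i\}$. This gives (a).

\emph{The maintained schedule is good.} The canonical solution satisfies (a) and (b) as well. If $c_i\le V$, the load of machine $i$ is at least $h_i\ge c_i$. Otherwise $h_i=V$. Let $q$ be the least integer with $V+qU\ge c_i$. By (b), the slots $(i,0),\dots,(i,q-1)$ all hold blocks, so the load is at least $V+qU\ge c_i$.
\end{proof}

Together with Lemma~\ref{lem:update}, this proves Lemma~\ref{lem:core}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Apply Lemma~\ref{lem:core} with $a=0$ and $T=\OPT$. The inserted or deleted job has $p\ge1$, so $\xi\le M\pmax\le M\eps^{-3}p$.
\end{proof}

\section{Getting Rid of the Restriction to Large Jobs}\label{sec:small}

Put $B=\eps\pmax=\eps^{-2}$, and let $S$ be the total processing time of the small jobs. We keep the small jobs in $N\ge1$ \emph{bags}. Each bag is presented to the algorithm of Lemma~\ref{lem:core} as one placeholder job with processing time $B$, and its contents run on the machine of that placeholder.

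\medskip\noindent\emph{The number of bags.}
A \emph{reset} sets $N=\lfloor S/B\rfloor+1$. Let $D$ be the total processing time of the small jobs inserted or deleted since the last reset. We start the empty instance with $N=1$. We reset whenever $D$ reaches $B$, and once more when the initial job set is complete. So after every step,
\begin{equation}\label{eq:lazy}
 0\le D<B\qquad\text{and}\qquad|S-NB|\le2B .
\end{equation}
Between two resets $S$ changes by less than $B+1$, so a reset changes $N$ by at most $2$.

\medskip\noindent\emph{The contents of the bags.}
For $\gamma\in G\cap(0,1]$, \emph{class} $\gamma$ consists of the small jobs that round up to $\gamma$ in $G$. If it has $n_\gamma$ jobs, then bag $t\in[N]$ holds exactly $\lceil(n_\gamma-t+1)/N\rceil$ of them, as if they had been dealt out in turn. These counts are cheap to maintain.
\begin{itemize}
\item If $n_\gamma$ changes by one, exactly one count changes, by one. An arriving job enters that bag. A job departing from another bag is replaced by a job of its class from that bag.
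\item The count of a fixed bag is non-increasing in $N$. So when $N$ grows, only the jobs that fill the new bags change their bag. When $N$ shrinks, only the jobs of the removed bags do.
\end{itemize}
Class $\gamma$ occupies only the first $\min\{n_\gamma,N\}$ bags, so these updates take time $O(n)$. Finding the class of a new job takes time $O(|I|+\log\eps^{-1})$. By \eqref{eq:lazy}, there are at most $n+2$ placeholders.

\begin{lemma}[Bags]\label{lem:bags}
The total processing time in any $k$ bags differs from $kB$ by at most $5\eps kB+2B$. In particular, each bag holds at most $4B\le\pmax$.
\end{lemma}

\begin{proof}
Fix a bag and a non-empty class $\gamma$ with mean processing time $\bar p$. The bag holds $j$ jobs of the class, where $|j-n_\gamma/N|<1$. Let $p'$ be their mean, with $p'=\bar p$ if $j=0$. Then $p'\le\gamma$ and $|p'-\bar p|\le\eps\bar p$, so
\[
 |jp'-n_\gamma\bar p/N|\le\gamma+\eps\,n_\gamma\bar p/N .
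\]
The elements of $G\cap(0,1]$ sum to at most $2/\eps=2\eps B$, and $S/N\le3B$ by \eqref{eq:lazy}. Summing over the classes, the content of the bag differs from $S/N$ by at most $2\eps B+\eps S/N\le5\eps B$. Finally, $k\,|S/N-B|\le|S-NB|\le2B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Lemma~\ref{lem:core} with $a=3B$ on the large jobs and the placeholders. Each step causes at most two of its updates, which gives the run time.

\emph{Loads.} Take an optimal schedule, and let $S_i$ be the load of small jobs on machine $i$. Choose integers $N_i\ge0$ with sum $N$ and $|N_i-NS_i/S|\le1$. By \eqref{eq:lazy},
\[
 |N_iB-S_i|\le B+(S_i/S)\,|NB-S|\le3B .
\]
If $S=0$, any choice with sum $N$ gives the same bound. Replace the small jobs on each machine $i$ by $N_i$ placeholders. The resulting schedule satisfies the hypothesis of Lemma~\ref{lem:core} with $T=\OPT$. Let $\ell'_i$ be the loads of the maintained schedule with placeholders. By Lemma~\ref{lem:bags}, the true loads satisfy $|\ell_i-\ell_i'|\le5\eps\ell'_i+2B$. Therefore
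\begin{align*}
 \ell_i&\le(1+5\eps)\,\rho\,(s_i\OPT+3B)+2B &&\text{for }\QCmax,\\
 \ell_i&\ge(1-5\eps)\,\rho^{-1}(s_i\OPT-3B)-2B &&\text{for }\QCmin .
\end{align*}
The additional load error is $O(B)=O(\eps\pmax)$.

\emph{Migration.} Put $\Phi=D/2$, so that $0\le\Phi<\eps\pmax/2$. Consider a step for a job with processing time $p$.
\begin{itemize}
\item If the job is large, then $p-\Delta\Phi=p\ge1$. At most $M$ jobs or bags move, so $\xi\le M\pmax$.
\item If it is small and causes no reset, then $p-\Delta\Phi=p/2$. At most one job of its class moves, so $\xi\le2p$.
\item If it causes a reset, then $p-\Delta\Phi=p+D/2\ge B/2$, where $D$ is the value before the step. We move at most one replacement job, the contents of two new or removed bags (at most $4B+1$ each), and $2M$ further jobs or bags. So $\xi\le(2M+1)\pmax$.
\end{itemize}
In each case $\xi\le\beta(p-\Delta\Phi)$ with $\beta=6M\eps^{-3}=2^{O(\eps^{-1}\log\eps^{-1})}$.
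\end{proof}

\section{Conclusion}

We obtained robust approximation schemes for dynamic $\QCmax$ and $\QCmin$ by maintaining the canonical solution of a single ILP. The target value $T$ occurs only in the analysis, so the algorithm has nothing to repair when the optimum changes.

Two questions remain. First, Deppert, Fischer, Mathwieser and Verschae \cite{DFMV} showed that deterministic makespan minimization needs migration factor $2^{\Omega(1/\eps)}$. Their instances have no job below $\eps\pmax$, so for $\QCmax$ the exponent in Theorem~\ref{thm:large} is optimal up to the factor $\log\eps^{-1}$. Can this gap be closed? Second, our proof does not settle the question of \cite{BFJ} whether the additional load error can be avoided for general instances.

\appendix

\section{Merging Jobs into One Item}\label{app:merge}

The argument is that of Jansen \cite[Lemma 3.3]{Jansen}, stated for both rounding directions.

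\begin{proof}[Proof of Lemma~\ref{lem:merge}]
For the moment, round to the unbounded grid $G$ and allow all merges. Start with the single jobs. For $k\equiv k'\pmod 2$ we have
\[
 2^e(1+k\eps)+2^e(1+k'\eps)=2^{e+1}\Bigl(1+\tfrac{k+k'}{2}\,\eps\Bigr)\in G .
\]
So among any three items with sizes in $[2^e,2^{e+1})$, two can be merged without rounding. Do this until each such interval contains at most two items. Let $u_1\le\dots\le u_t$ be the remaining sizes, and $\sigma_j=u_1+\dots+u_j$. Then $|\sigma_t-\ell|\le\eps\ell$, and a geometric sum gives $\sigma_j\le8u_j$.

Merge these items from small to large, and let $\tilde\sigma_j$ be the size obtained from the first $j$. We claim that $|\tilde\sigma_j-\sigma_j|\le16\eps\sigma_j$. This is clear for $j=1$. If it holds for $j-1$, the next rounding error is at most $\eps(\tilde\sigma_{j-1}+u_j)\le2\eps\sigma_j\le16\eps u_j$, which proves it for $j$. Hence $|\tilde\sigma_t-\ell|\le18\eps\ell$, and so $\ell/\lambda\le\tilde\sigma_t\le\lambda\ell$.

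For $\QCmax$, every merge strictly increases the size and $\tilde\sigma_t\le V$, so all merges are permitted. For $\QCmin$, skip every merge whose result has the size of its larger input, and discard the other input. This changes no size. If some merge reaches a size of at least $V$, stop at the first one. Under $R$ it is a permitted merge with result $V$.
\end{proof}

\section{Solving the ILP Efficiently}\label{app:solve}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
By Lemma~\ref{lem:sens}, $x'_v$ lies in the window $W_v=\N_0\cap[x_v-L,\,x_v+L]$. Start with the system $AX=b'$, the bounds $X_v\ge\min W_v$ for all $v$, and the bounds $X_v\le\max W_v$ for rising $v$. Go through the $2^{O(r)}$ pairs $(v,t)$ with $t\in W_v$ by decreasing key. For each pair, try to add the constraint $\kappa_v(X_v)<\kappa_v(t)$. It reads $X_v\le t-1$ for rising $v$ and $X_v\ge t+1$ for falling $v$. Keep it if the system still has an integer solution, and reject it otherwise.

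We show by induction that a constraint is kept if and only if $x'$ satisfies it. Then $x'_v$ is the last rejected value for $v$. If $x'$ satisfies the constraint for $(v,t)$, it is clearly kept. Suppose that $x'$ violates it, but some solution $\hat x$ of the current system satisfies it. Since $x'\prec\hat x$, there is a variable $u$ such that $\kappa_u(\hat x_u)$ exceeds both $\kappa_u(x'_u)$ and $\kappa_v(x'_v)\ge\kappa_v(t)$. We have $\hat x_u\in W_u$: for rising $u$ by the initial bounds, and for falling $u$ because $\min W_u\le\hat x_u<x'_u$. So the pair $(u,\hat x_u)$ was considered earlier. Its constraint holds for $x'$ and was therefore kept. But $\hat x$ violates it, a contradiction.

It remains to test solvability. Shift every variable by its current lower bound, which is within $L+1$ of $x_v$. For each of the at most $r$ rising variables, express its current upper bound by a new row with a slack variable. This gives a system $\tilde AX=\tilde b$, $X\ge0$, with at most $2r$ rows and $O(r^2)$ columns of $1$-norm at most $4$. Since $\|b'-Ax\|_1=1$, we have $\|\tilde b\|_1=O(r^2L)=2^{O(r)}$. By Lemma~\ref{lem:tube}, the system has an integer solution if and only if $\tilde b$ can be reached from $0$ inside $Q(\tilde b)$ by steps that add a column of $\tilde A$. This is a search in a graph with $2^{O(r)}$ vertices.
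\end{proof}

\end{document}
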